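\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\pdim}{dim_P}
\DeclareMathOperator{\ubdim}{\overline{dim}_B}

\begin{document}

\begin{abstract}
We give a short proof that, for any norm on $\R^d$, every nonempty set $E \subseteq \R^d$ of packing dimension $s$ contains a point whose pinned distance set has packing dimension at least $\tfrac{s}{d}$. Altaf, Bushling, and Wilson proved this for $C^1$ and polyhedral norms, up to an arbitrarily small loss. The proof uses supporting functionals to split $E$ into countably many pieces, on each of which the distances to $d$ pins are bi-Lipschitz coordinates. A separate construction shows that the bound is attained for every polyhedral norm.
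\end{abstract}

\title[Packing dimension of distance sets for arbitrary norms]{On the packing dimension of distance sets \\ with respect to arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction} \label{s:intro}

\noindent Fix a norm $\|\cdot\|$ on $\R^d$. The \textit{pinned distance set} of $E \subseteq \R^d$ at a point $x$, called the \textit{pin}, and the full \textit{distance set} of $E$ are
\begin{equation*}
    \Delta_x(E) := \big\{ \|y-x\| : y \in E \big\} \qquad \text{and} \qquad \Delta(E) := \bigcup_{x \in E} \Delta_x(E).
\end{equation*}
The problem of bounding their size in terms of the dimension of $E$ goes back to Falconer \cite{falconer1985}. For the Euclidean norm and $d \geq 2$, the \textit{Falconer distance conjecture} asserts that $\Delta(E)$ has positive length whenever $E$ is compact and has Hausdorff dimension greater than $\tfrac d2$. A proof was recently announced in \cite{openai2026}; see also \cite{inami2026}.

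For other norms, even sets of full Hausdorff dimension can have null distance sets \cite{falconer2004,bishop2021}. Altaf, Bushling, and Wilson found the optimal Hausdorff dimension bound valid for all norms in \cite{abw2023}. They then turned to the packing dimension $\pdim$ and obtained the following.

\begin{nthm}[\cite{abw2025} Theorem 1.1]
    Suppose that $\|\cdot\|$ is $C^1$ or polyhedral, that $E \subseteq \R^d$ is nonempty, and that $\eps > 0$. Then some $x \in E$ satisfies
    \begin{equation*}
        \pdim \Delta_x(E) \geq \frac1d \pdim E - \eps.
    \end{equation*}
    Consequently, $\pdim \Delta(E) \geq \frac1d \pdim E$.
\end{nthm}

\subsection{Main results} \label{ss:results}
Packing dimensions of Euclidean distance sets were studied earlier in \cite{orponen2017,keleti2019}, among other works. Our purpose is to give a short proof of the theorem above, which turns out to need neither the hypothesis on the norm nor the $\eps$.

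\begin{thm} \label{thm:main}
    Let $\|\cdot\|$ be any norm on $\R^d$. Every nonempty set $E \subseteq \R^d$ contains a point $x$ such that
    \begin{equation*}
        \pdim \Delta_x(E) \geq \frac1d \pdim E.
    \end{equation*}
    Consequently, $\pdim \Delta(E) \geq \frac1d \pdim E$.
\end{thm}

Theorem 1.2 of \cite{abw2025} shows that the bound is attained for polyhedral norms whose face normals satisfy a rationality condition, and the authors leave open whether that condition is needed. As a complement to Theorem \ref{thm:main}, we show that it is not.

\begin{thm} \label{thm:sharp}
    For every polyhedral norm on $\R^d$ and every $s \in [0,d]$, some compact set $E \subset \R^d$ satisfies $\pdim E = s$ and $\pdim \Delta(E) = \frac sd$.
\end{thm}

Theorem \ref{thm:main} comes from the following decomposition, whose statement and proof involve no fractal dimension.

\begin{prop} \label{prop:pieces}
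    Let $\|\cdot\|$ be any norm on $\R^d$, let $E \subseteq \R^d$, and let $z_1 \in E$. Then $E$ is a countable union of sets $F$, for each of which there are pins $z_2,\dots,z_d \in E$, not necessarily distinct, such that the map
    \begin{equation*}
        \mathbf{p}(x) := \big( \|x-z_1\|, \dots, \|x-z_d\| \big)
    \end{equation*}
    is bi-Lipschitz on $F$.
\end{prop}

The geometric idea is due to \cite[\S\S 4--5]{abw2025}: among a countable dense set of pins, take a maximal family with independent normals, and observe that $E$ is transverse to the directions these pins fail to detect. There it is carried out separately for the two classes of norms, by maximizing a rank over subsets of nearly full dimension and discarding exceptional sets. The $C^1$ case continues with cone and covering estimates and a nonlinear version of J\"arvenp\"a\"a's projection theorem \cite{jarvenpaa1994}.

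Two changes make these steps unnecessary. First, we choose the pins separately for each point of $E$, and only afterwards group the points according to the choices made. Second, convexity traps each increment of a distance function between two linear functionals, so no derivative or error term is needed. Grouping points by a rational approximation of a linear map is a standard device, familiar from the proof of the area formula \cite[Lemma 3.2.2]{federer1969}.

\subsection{Outline} \label{ss:outline}
The standard facts we need are collected in \S\ref{s:prelim}. Proposition \ref{prop:pieces} is proved in \S\ref{s:pieces}, and Theorem \ref{thm:main} is deduced from it in \S\ref{s:main}. The examples for Theorem \ref{thm:sharp} are built in \S\ref{s:sharp}, which plays no part in the proof of Theorem \ref{thm:main}.

\section{Preliminaries} \label{s:prelim}

\noindent For bounded $A \subset \R^n$, let $N(A,\delta)$ be the number of grid cubes $\delta(k + [0,1)^n)$, $k \in \Z^n$, that meet $A$. The \textit{upper box dimension} of a bounded set and the \textit{packing dimension} of an arbitrary set are
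\begin{equation*}
    \ubdim A := \limsup_{\delta \to 0} \frac{\log N(A,\delta)}{-\log \delta}, \qquad
    \pdim A := \inf \bigg\{ \sup_i \, \ubdim A_i : A \subseteq \bigcup_{i=1}^\infty A_i \bigg\},
\end{equation*}
where the sets $A_i$ are bounded. We use three standard properties, all valid for arbitrary sets.
\begin{enumerate}
    \item[\textbf{P1.}] Packing dimension is monotone, and $\pdim \bigcup_{i=1}^\infty A_i = \sup_i \pdim A_i$.
    \item[\textbf{P2.}] Bi-Lipschitz maps preserve packing dimension.
    \item[\textbf{P3.}] $\pdim (A \times B) \leq \pdim A + \pdim B$.
\end{enumerate}
The first is immediate from the definition. The second holds because a bi-Lipschitz map changes $N(\,\cdot\,,\delta)$ by at most a constant factor. The third holds because $N(A \times B,\delta) = N(A,\delta)N(B,\delta)$ and the products of the members of two countable covers form a countable cover of the product.

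For a linear functional $f$ on $\R^d$, write $\|f\|_\op := \max_{\|w\|=1} |f(w)|$. By the Hahn--Banach theorem, we may fix for every $v \in \R^d$, including $v=0$, a \textit{supporting functional} $f_v$ with
\begin{equation} \label{eq:support}
    \|f_v\|_\op = 1 \qquad \text{and} \qquad f_v(v) = \|v\|.
\end{equation}
No regularity of the map $v \mapsto f_v$ is required.

\section{Proof of Proposition \ref{prop:pieces}} \label{s:pieces}

\noindent Let $G$ be a countable dense subset of $E$ containing $z_1$. We give each point of $E$ one of countably many labels, and show that the points with a given label form a set $F$ of the required kind.

Fix $x \in E$ and let $V$ be the span of the functionals $f_{x-z}$, $z \in G$. Extend the nonzero functional $f_{x-z_1}$ to a basis $f_{x-z_1},\dots,f_{x-z_k}$ of $V$ with $z_i \in G$. Then $k \leq d$, and we put $z_i := z_1$ for $k < i \leq d$. The unit ball of $V$ has bounded coordinates in this basis, so there is an integer $m \geq 1$ such that, for every $y \in G$, we can write $f_{x-y} = \sum_{i=1}^k a_i f_{x-z_i}$ with $\sum_i |a_i| \leq m$. Evaluating at $x-y$ gives
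\begin{equation} \label{eq:detect}
    \|x-y\| \leq m \max_{1 \leq i \leq d} |f_{x-z_i}(x-y)|.
\end{equation}
Both sides are continuous in $y$, so \eqref{eq:detect} holds for all $y \in E$. Choose functionals $q_1,\dots,q_d$ with rational coefficients such that $\|f_{x-z_i} - q_i\|_\op \leq \frac{1}{4m}$, and give $x$ the label
\begin{equation*}
    (m;\ z_2,\dots,z_d;\ q_1,\dots,q_d).
\end{equation*}
There are only countably many possible labels.

Now let $x,y \in E$ have the same label. Writing $x-y = (x-z_i)-(y-z_i)$ and using \eqref{eq:support}, we get
\begin{equation*}
    f_{y-z_i}(x-y) \ \leq \ \|x-z_i\| - \|y-z_i\| \ \leq \ f_{x-z_i}(x-y).
\end{equation*}
The middle term is $\mathbf{p}_i(x) - \mathbf{p}_i(y)$. The outer terms differ by at most $\frac{1}{2m}\|x-y\|$, since both functionals lie within $\frac1{4m}$ of $q_i$. Hence \eqref{eq:detect} yields
\begin{equation*}
    \|x-y\| \leq m \max_{1 \leq i \leq d} |\mathbf{p}_i(x) - \mathbf{p}_i(y)| + \tfrac12 \|x-y\|.
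\end{equation*}
Together with the triangle inequality, this shows that
\begin{equation*}
    \frac{1}{2m}\|x-y\| \leq \max_{1 \leq i \leq d} |\mathbf{p}_i(x) - \mathbf{p}_i(y)| \leq \|x-y\|,
\end{equation*}
as required. \qed

\section{Proof of Theorem \ref{thm:main}} \label{s:main}

\noindent Put $s := \pdim E$. If some $z \in E$ has $\pdim \Delta_z(E) > \frac sd$, we are done, so suppose that none does. Take any $z_1 \in E$ and apply Proposition \ref{prop:pieces}. Each piece $F$ embeds bi-Lipschitzly in a product $\Delta_{z_1}(E) \times \cdots \times \Delta_{z_d}(E)$ with all $z_i \in E$, so \textbf{P1}--\textbf{P3} give
\begin{equation*}
    s = \sup_F \, \pdim F \leq \pdim \Delta_{z_1}(E) + (d-1)\frac sd.
\end{equation*}
Thus $\pdim \Delta_{z_1}(E) \geq \frac sd$. The unpinned bound follows because $\Delta_x(E) \subseteq \Delta(E)$ for all $x \in E$. \qed

\section{Proof of Theorem \ref{thm:sharp}} \label{s:sharp}

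\noindent Write the norm as $\|x\| = \max_{1 \leq j \leq J} |v_j \cdot x|$, and let $\theta_1,\dots,\theta_r$ list all the coordinates of all the $v_j$. Rescaling the norm only dilates $\Delta(E)$, so we may assume that every $|\theta_i| \leq 1$. A point and a cube settle the cases $s=0$ and $s=d$, so assume that $t := \frac sd \in (0,1)$. Below, $\lesssim$ denotes inequality up to a constant depending only on $d$ and $r$.

As in \cite[\S 7]{abw2025}, the example is a Cartesian power of an infinite sum of finite blocks. In place of blocks of digits we use values of integer polynomials in the $\theta_i$. Such sets are the usual examples of sets that grow little under sums of dilates; compare \cite{konyagin2006}.

\begin{lem} \label{lem:block}
    Given $\eps > 0$, there are arbitrarily small $\rho > 0$ for which there exist nonempty finite sets $B,C \subset [-\rho,\rho]$ with the following properties:
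    \begin{enumerate}
        \item[\textup{\textbf{1.}}] $v_j \cdot (a-b) \in C$ for all $a,b \in B^d$ and all $j$;
        \item[\textup{\textbf{2.}}] $N(C,\delta) \leq \delta^{-t}$ for all $\delta \in (0,\rho]$;
        \item[\textup{\textbf{3.}}] $N(B,\delta) \geq \frac12 \delta^{-t+\eps}$ for some $\delta \in (0,\rho]$.
    \end{enumerate}
\end{lem}

\begin{proof}
    For $n \geq 1$, let $L_n := (2d)^n$. Let $A_n$ be the set of values $P(\theta_1,\dots,\theta_r)$, where $P$ ranges over the integer polynomials of total degree at most $n$ whose coefficients have absolute values summing to at most $L_n$. Then
    \begin{equation*}
        \Z \cap [-L_n,L_n] \subseteq A_n \subseteq [-L_n,L_n], \qquad \# A_n \leq (2L_n+1)^{(n+1)^r},
    \end{equation*}
    and $v_j \cdot (a-b) \in A_{n+1}$ whenever $a,b \in (A_n)^d$. Define
    \begin{equation*}
        H_n := \sup_{0 < \delta \leq L_n} \delta^t N(A_n,\delta).
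    \end{equation*}
    Taking $\delta = 1$ gives $H_n \geq L_n$, while $H_n \leq L_n \cdot \# A_n$ gives $\log H_n \lesssim n^{r+1}$. Fix $\eta \in (0,1)$ with $\eta \leq \eps(1-t)/t$. The positive sequence $\log H_n$ does not grow exponentially, so $H_n \geq H_{n+1}^{1-\eta}$ for infinitely many $n$. For such an $n$, put
    \begin{equation*}
        \lambda := H_{n+1}^{-1/t}, \qquad B := \lambda A_n, \qquad C := \lambda A_{n+1}, \qquad \rho := \lambda L_{n+1}.
    \end{equation*}
    Then $B,C \subset [-\rho,\rho]$ and property \textbf{1} holds. Moreover, $\rho \leq H_{n+1}^{-(1-t)/t} < 1$, and this bound tends to $0$ as $n \to \infty$.

    Since $N(\lambda A,\lambda\delta) = N(A,\delta)$ for every bounded set $A$, we have $\delta^t N(C,\delta) \leq \lambda^t H_{n+1} = 1$ for all $\delta \leq \rho$, which is property \textbf{2}. Likewise, some $\delta \leq \lambda L_n \leq \rho$ satisfies
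    \begin{equation*}
        2\delta^t N(B,\delta) \geq \lambda^t H_n = \frac{H_n}{H_{n+1}} \geq H_{n+1}^{-\eta} \geq \rho^{\eta t/(1-t)} \geq \delta^\eps,
    \end{equation*}
    which is property \textbf{3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
    For $k = 1,2,\dots$, apply Lemma \ref{lem:block} with $\eps = \frac1k$ to obtain $\rho_k$, $B_k$, $C_k$, and a scale $\delta_k \leq \rho_k$ as in property \textbf{3}. Starting from $\rho_0 := 1$, take each $\rho_k$ so small that
    \begin{equation*}
        \rho_k \leq \tfrac12 \rho_{k-1} \qquad \text{and} \qquad \prod_{i<k} \# C_i \leq \rho_k^{-1/k}.
    \end{equation*}
    Define
    \begin{equation*}
        E := \bigg\{ \sum_{k=1}^\infty a_k : a_k \in (B_k)^d \bigg\} \subset \R^d, \qquad D := \bigg\{ \sum_{k=1}^\infty c_k : c_k \in C_k \bigg\} \subset \R.
    \end{equation*}
    Both sets are compact, being continuous images of products of finite sets.

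    Each distance $\|x-y\|$ equals $v_j \cdot (x-y)$ or $v_j \cdot (y-x)$ for some $j$, so property \textbf{1} gives $\Delta(E) \subseteq D$. If $\rho_{k+1} < \delta \leq \rho_k$, then every tail $\sum_{i>k} c_i$ has absolute value less than $2\delta$. Therefore, by property \textbf{2},
    \begin{equation*}
        N(D,\delta) \lesssim N(C_k,\delta) \prod_{i<k} \# C_i \leq \delta^{-t-1/k}.
    \end{equation*}
    It follows that $\pdim \Delta(E) \leq \ubdim D \leq t$.

    Next, let $U$ be an open set containing a point $x = \sum_k a_k$ of $E$. For all large $k$, the set $E \cap U$ contains $x - a_k + (B_k)^d$, so property \textbf{3} gives
    \begin{equation*}
        N(E \cap U,\delta_k) \gtrsim N(B_k,\delta_k)^d \gtrsim \delta_k^{-s+d/k}.
    \end{equation*}
    Hence $\ubdim (E \cap U) \geq s$. By Baire's theorem, any countable cover of $E$ by bounded sets has a member whose closure contains such a set $E \cap U$. Taking closures does not change upper box dimension, so $\pdim E \geq s$. Combining these bounds with Theorem \ref{thm:main}, we obtain
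    \begin{equation*}
        \frac sd \leq \frac1d \pdim E \leq \pdim \Delta(E) \leq \frac sd,
    \end{equation*}
    and equality holds throughout.
\end{proof}

Thus $\frac1d$ is the best constant valid for all norms. The construction relies on the unit ball having finitely many faces, and it does not determine the optimal bound for any given non-polyhedral norm.

\end{document}
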